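\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\rcas}{\mathsf{RCA}_0^*}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\ADS}{\mathsf{ADS}}
\newcommand{\DOM}{\mathsf{DOM}}
\newcommand{\RT}{\mathsf{RT}^2_2}
\newcommand{\BS}[1]{\mathsf{B}\Sigma^0_{#1}}
\newcommand{\IS}[1]{\mathsf{I}\Sigma^0_{#1}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\cC}{\mathrm{C}}
\newcommand{\cS}{\mathrm{S}}
\newcommand{\cF}{\mathrm{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
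\newcommand{\Nb}{\mathbb{N}}
\newcommand{\rst}{{\restriction}}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\geT}{\geq_{\mathrm{T}}}
\newcommand{\eqT}{\equiv_{\mathrm{T}}}

\title[Compactness for complete linear orders and lattices]{The strength of compactness for complete linear orders and lattices throughout the arithmetical hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shafer proved that the compactness of countable complete linear orders is equivalent to $\WKL_0$ or to $\ACA_0$, according to how open covers are presented. We extend both equivalences to countable complete lattices and to the base theory $\rcas$. We then determine the strength of the theorem, for linear orders and for lattices, when the subsets in the completeness hypothesis and the covers in the conclusion are taken from any two levels of the arithmetical hierarchy. We also find all implications among the resulting principles. In particular, the statement ``a countable linear order in which every subset has a supremum and an infimum is compact'' is equivalent over $\rca$ to the ascending/descending sequence principle together with the domination principle. This statement has the first-order consequences of Peano arithmetic, yet it does not imply weak K\"onig's lemma.
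\end{abstract}

\maketitle

\section{Introduction}

The \emph{interval topology} of a partial order $(P,\preceq)$ is the coarsest topology in which all the sets $\{x : a \preceq x\}$ and $\{x : x \preceq b\}$ are closed. On a linear order it is the order topology. For $A,B \subseteq P$, write $A \preceq B$ if $a \preceq b$ for all $a \in A$ and $b \in B$. Each of the following conditions says that $P$ is a complete lattice.
\begin{itemize}
\item[($\cC$)] Whenever $A \preceq B$, there is an $x \in P$ with $A \preceq \{x\} \preceq B$.
\item[($\cS$)] Every subset of $P$ has a supremum.
\item[($\cF$)] Every subset of $P$ has a supremum and an infimum.
\end{itemize}
Complete linear orders are compact \cite[Theorem~27.1]{Munkres}, and Frink~\cite{Frink} showed that all complete lattices are compact. We ask which axioms of second-order arithmetic are needed to prove these theorems for countable orders.

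The setting is Dorais's theory of countable second-countable spaces~\cite{Dorais}, which has since been developed by Genovesi~\cite{Genovesi}, among others. Our starting point is the theorem with which Shafer~\cite{Shafer} answered a question of Dorais. It concerns linear orders satisfying ($\cC$). If covers are required to be \emph{honest}, meaning that their members are uniformly presented as unions of basic open sets, then the compactness of these orders is equivalent to $\WKL_0$ over $\rca$. Without this requirement it is equivalent to $\ACA_0$.

We obtain a classification in which these equivalences are two of the entries. Its first level is shown below, with Shafer's entries marked by daggers.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
 & honest covers & sequential compactness & all open covers\\ \hline
linear orders with ($\cC$) & $\WKL_0{}^\dagger$ & $\ACA_0$ & $\ACA_0{}^\dagger$\\
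linear orders with ($\cS$) & $\rca$ & $\ACA_0$ & $\ACA_0$\\
linear orders with ($\cF$) & $\rca$ & $\ADS$ & $\ADS+\DOM$\\
partial orders, any of the three & $\WKL_0$ & $\ACA_0$ & $\ACA_0$
\end{tabular}
\end{center}
Here $\ADS$ is the ascending/descending sequence principle and $\DOM$ is the domination principle. For condition ($\cC$), the equivalences with weak K\"onig's lemma and with arithmetical comprehension hold already over $\rcas$.

The full classification is given by Theorems~\ref{thm-main} and~\ref{thm-lattice}. For all $n,m \geq 1$, they identify the strength of the compactness theorem when ($\cC$), ($\cS$), or ($\cF$) is assumed for $\Delta^0_n$-definable subsets and the covers are $\Sigma^0_m$-definable families of basic open sets. They also measure the difference between Shafer's two kinds of cover. For every one of these completeness hypotheses, honest covers give the case $m=1$ and arbitrary open covers give the case $m=3$. This difference of two jumps cannot be seen under ($\cC$), where the case $m=2$ already yields $\ACA_0$. Theorem~\ref{thm-implications} determines all implications among the principles that occur. We do not classify covers whose definitions use set quantifiers.

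The main tool is Lemma~\ref{lem-quotient}, which presents a $\Delta^0_2$ linear order as a quotient of a computable one without creating gaps. It reduces the higher levels of the classification to the first level, interpreted in the model of $\Delta^0_n$-definable sets. The method of working in such a model, over $\rcas$, is due to Belanger~\cite{Belanger}. He showed that the cohesiveness principle is equivalent over $\rca+\BS2$ to weak K\"onig's lemma for $\Delta^0_2$ sets. Iterated jump versions of weak K\"onig's lemma and of some weaker principles are compared by Dooley~\cite{Dooley}.

\section{Preliminaries on second-order arithmetic}

See~\cite{Simpson} for $\rca$, $\WKL_0$, and $\ACA_0$, and see~\cite{HP} for the induction and bounding schemes $\IS n$ and $\BS n$. The system $\rcas$ of~\cite{SS} is obtained from $\rca$ by replacing $\IS1$ with bounded induction and the totality of exponentiation. It proves $\BS1$, and it proves that every bounded set is coded by a number. We call a set \emph{finite} if it is bounded and \emph{infinite} otherwise. Over $\rcas$, the scheme $\BS n$ is equivalent to $\Delta^0_n$ induction~\cite{Slaman}, and it allows us to choose finitely many witnesses to a $\Sigma^0_n$ formula. Definitions may always use number and set parameters.

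We use the following principles.
\begin{itemize}
\item $\WKL$: every infinite binary tree has an infinite path.
\item $\ACA$: arithmetical comprehension. Note that $\rcas+\ACA$ is $\ACA_0$.
\item $\ADS$: every infinite linear order has an infinite ascending or descending sequence.
\item $\DOM$: for every set $X$, some function eventually dominates every total $X$-computable function.
\end{itemize}
Over $\rca$, the principle $\ADS$ follows from Ramsey's theorem for pairs, $\RT$, and it implies $\BS2$ \cite{HS}. For $\DOM$, see~\cite{HJS,HRSZ}.

Let $\M \models \rcas+\BS n$. Write $\M_n$ for the structure that has the same numbers as $\M$ and whose sets are the $\Delta^0_n$-definable sets of $\M$. We use the following standard facts without comment (compare~\cite[Section~2]{Belanger}).
\begin{itemize}
\item $\M_n \models \rcas$.
\item For $k \geq 1$, a relation is $\Sigma^0_k$ in $\M_n$ if and only if it is $\Sigma^0_{n+k-1}$ in $\M$.
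\end{itemize}
For $n=2$, they hold because $\BS2$ gives $\Delta^0_2$ induction and closes the $\Delta^0_2$ relations under bounded quantification, and because every $\Pi^0_1$ relation is a set of $\M_2$. The general case follows by iteration. In particular, $\M_n \models \rca$ if $\M \models \IS n$.

For a principle $\mathsf P$, let $\mathsf P[n]$ be the statement that $\mathsf P$ holds in $\M_n$. Thus $\mathsf P[1]$ is $\mathsf P$, and $\WKL[n]$ says that every infinite $\Delta^0_n$ binary tree has a $\Delta^0_n$ path. Under $\BS n$, the principle $\ACA[n]$ says that every arithmetical relation is $\Delta^0_n$, possibly in new parameters. It therefore implies arithmetical induction.

The next lemma is Martin's characterization of the high degrees~\cite{Martin}, carried out in arithmetic. Its consequence that $\DOM+\BS2$ implies arithmetical induction is known (see~\cite{HJS,HRSZ}).

\begin{Lemma}[$\rca+\BS2$]\label{lem-DOM}
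$\DOM$ is equivalent to $\ACA[2]$.
\end{Lemma}

\begin{proof}
The principle $\ACA[2]$ holds exactly when every $\Pi^0_2$ relation is $\Sigma^0_2$. Let $\theta$ be a bounded formula with set parameter $X$, and let $g$ dominate the total $X$-computable functions. Then $\forall u \exists v\,\theta(i,u,v)$ is equivalent to the $\Sigma^0_2$ formula
\[
\exists w (\forall u \geq w)(\forall u' \leq u)(\exists v \leq g(u))\,\theta(i,u',v).
\]
Conversely, given $X$, write ``$\Phi_i^X$ is total'' as $\exists w \forall t\,\theta(i,w,t)$ with $\theta$ bounded. For each $i,w \leq u$, search for a $t$ such that $\Phi_i^X(u)$ halts in $t$ steps or $\neg\theta(i,w,t)$. Every search ends. Let $g(u)$ exceed all the outputs found. Then $g$ eventually dominates each total $\Phi_i^X$.
\end{proof}

\section{Completeness and compactness for countable orders}

All orders are countable and non-empty. We write $\prec$ for the given order and reserve $<$ and $\max$ for the order of $\Nb$.

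\begin{Definition}
Let $n \geq 1$. A partial order is \emph{$\cC_n$-complete}, \emph{$\cS_n$-complete}, or \emph{$\cF_n$-complete} if it satisfies ($\cC$), ($\cS$), or ($\cF$), respectively, for $\Delta^0_n$-definable subsets. The \emph{base theory} for $\cC_n$ is $\rcas+\BS n$. The base theory for $\cS_n$ and for $\cF_n$ is $\rca+\IS n$.
\end{Definition}

For $n=1$ these are the conditions of the introduction, with base theory $\rcas$ or $\rca$. Applying ($\cC$) to a set and its upper or lower bounds gives the first of the implications
\[
\cC_{n+1} \Rightarrow \cF_n \Rightarrow \cS_n \Rightarrow \cC_n,
\]
and the other two are immediate.

A \emph{gap} of a linear order $L$ is a downward closed collection $C \subseteq L$ such that $C$ has no greatest element and $L \setminus C$ has no least element. Either side may be empty. Part (i) of the next lemma shows that $\cC_1$-completeness is the notion of completeness used in~\cite{Shafer}.

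\begin{Lemma}\label{lem-gaps}
Let $L$ be a linear order.
\begin{enumerate}[(i)]
\item \textup{($\rcas$)} $L$ is $\cC_1$-complete if and only if no set is a gap of $L$. In this case \textup{($\cC$)} holds for all $\Sigma^0_1$-definable $A$ and $B$.
\item \textup{($\rca$)} $L$ is $\cS_1$-complete if and only if it has no $\Sigma^0_1$ gap. It is $\cF_1$-complete if and only if it has no $\Sigma^0_1$ gap and no $\Pi^0_1$ gap.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) A gap and its complement violate ($\cC$). Conversely, suppose that $A \preceq B$ are $\Sigma^0_1$ and violate ($\cC$). Each $x$ is strictly below a member of $A$ or strictly above a member of $B$, and not both. So $C=\{x : (\exists a \in A)(x \prec a)\}$ is a set. It contains $A$ and is disjoint from $B$, and hence it is a gap.

(ii) If a set has no supremum, then its downward closure is a $\Sigma^0_1$ gap. Conversely, let $C$ be a $\Sigma^0_1$ gap. If $C$ is empty, then $\emptyset$ has no supremum. Otherwise enumerate $C$ as $c_0,c_1,\dots$, and let $x_i$ be the first enumerated element with $x_i \succeq c_i$ and $x_i \geq i$. There is one because $C$ has no greatest element. Then $\{x_i : i \in \Nb\}$ is a set with no supremum. For infima, reverse the order.
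\end{proof}

The basic open sets of a partial order $P$ are the sets
\[
U_{F,G}=\{x \in P : (\forall a \in F)(a \not\preceq x) \wedge (\forall b \in G)(x \not\preceq b)\}
\]
for finite $F,G \subseteq P$. They make $P$ a countable second-countable space in the sense of~\cite{Dorais}. In a linear order $L$ they are the open intervals, and in statements about linear orders we index them by their endpoints in $L \cup \{-\infty,\infty\}$. Whether finitely many given intervals cover $L$ is a $\Delta^0_1$ relation in $\rca$ \cite[Proposition~7.5]{Dorais}. A family of basic open sets is always given by a collection of indices. As in~\cite{Shafer}, an enumerable subset of $P$ is \emph{open} if it is the union of an enumerable family of basic open sets.

\begin{Definition}[\cite{Dorais,Shafer}]\label{def-compact}
Let $P$ be a partial order.
\begin{itemize}
\item $P$ is \emph{compact} if, whenever $(X_j : j \in \Nb)$ is a uniformly enumerable sequence of open sets covering $P$, there is an $N$ with $P=\bigcup_{j<N}X_j$.
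\item $P$ is \emph{compact with respect to honest open covers} if this holds whenever the families of basic open sets making up the $X_j$ can be enumerated uniformly in $j$.
\item $P$ is \emph{sequentially compact} if every sequence $(x_s : s \in \Nb)$ in $P$ has an accumulation point, that is, a point each of whose basic neighborhoods contains $x_s$ for infinitely many $s$.
\item $P$ is \emph{$\Sigma^0_m$-compact} if every $\Sigma^0_m$-definable family of basic open sets covering $P$ has a coded finite subfamily covering $P$.
\end{itemize}
\end{Definition}

A linear order is \emph{discrete} if each of its singletons is an open interval. Two points are \emph{adjacent} if they are distinct and nothing lies between them.

\begin{Lemma}[$\rcas$]\label{lem-compare}\leavevmode
\begin{enumerate}[(i)]
\item Compactness with respect to honest open covers is the same as $\Sigma^0_1$-compactness.
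\item Under $\BS2$, every $\Sigma^0_2$-compact partial order is sequentially compact.
\item Under $\BS3$, every $\Sigma^0_3$-compact partial order is compact.
\item A discrete linear order that is $\Sigma^0_2$-compact, sequentially compact, or compact is finite.
\item If every finite linear order is $\Sigma^0_m$-compact, then $\BS m$ holds.
\end{enumerate}
\end{Lemma}

\begin{proof}
Parts (i) and (ii) are from~\cite{Shafer} and~\cite{Dorais}. For (i), pass from an honest cover to the family of all basic open sets occurring in it and use $\BS1$. In the other direction, let $X_j$ be the union of the basic open sets enumerated by stage $j$. For (ii), suppose that a sequence has no accumulation point. The basic open sets that it eventually avoids form a $\Sigma^0_2$ cover, and this cover has no finite subcover by $\BS2$.

(iii) The basic open sets contained in some $X_j$ form a $\Sigma^0_3$ cover. Take a finite subcover and bound the corresponding $j$ by $\BS3$.

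(iv) Let $L$ be infinite and discrete. The intervals with exactly one point form a $\Sigma^0_2$ cover, which has no finite subcover by $\BS1$. The sets $L \cap \{j\}$ form an open cover with no finite subcover. The sequence whose $s$th term is the numerically least $x \in L$ with $x \geq s$ has no accumulation point.

(v) Let $D$ be $\Delta^0_m$, and fix $b$. Cover $\{0,\dots,2b+1\}$ by the intervals $\{2x,2x+1\}$ for $x \leq b$ in $D$, together with $\{2x\}$ and $\{2x+1\}$ for $x \leq b$ outside $D$. A finite subcover yields a code for $D \cap [0,b]$. This gives $\Delta^0_m$ induction.
\end{proof}

Let $\Gamma$ be one of the notions of completeness and $\kappa$ one of the notions of compactness. We consider the following statements.
\begin{itemize}
\item $\Lin(\Gamma,\kappa)$: every $\Gamma$-complete linear order is compact in the sense $\kappa$.
\item $\Pos(\Gamma,\kappa)$: every $\Gamma$-complete partial order is compact in the sense $\kappa$.
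\item $\Fin(\Gamma)$: every discrete $\Gamma$-complete linear order is finite.
\end{itemize}
We write $m$ in place of $\kappa$ for $\Sigma^0_m$-compactness. Clearly $\Pos(\Gamma,\kappa)$ implies $\Lin(\Gamma,\kappa)$. The base theory for $\Gamma$ proves that finite linear orders are $\Gamma$-complete. Thus $\Lin(\Gamma,m)$ implies $\BS m$ over it, by Lemma~\ref{lem-compare}(v).

\section{The strength of compactness for linear orders}

We begin with the forward directions. The first lemma does not need linearity. It is an effective form of Frink's argument, related to Dorais's proof of a case of the Alexander subbase theorem in $\WKL_0$ \cite[Section~9]{Dorais}.

\begin{Lemma}\label{lem-fwposet}
The theory $\rcas+\WKL$ proves $\Pos(\cC_1,1)$, and $\rca$ proves $\Pos(\cC_2,1)$.
\end{Lemma}

\begin{proof}
Let $\U$ be a $\Sigma^0_1$ family of basic open subsets of $P$, no finite part of which covers $P$. Let $\U_s$ be the finite family of those $U_{F,G}$ with $F,G \subseteq [0,s)$ that are enumerated by stage $s$. Define a tree whose nodes at level $s$ are the pairs $(A,B)$ of subsets of $P \cap [0,s)$ such that $A \preceq B$ and
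\[
F \cap A \neq \emptyset \ \text{ or } \ G \cap B \neq \emptyset \qquad \text{for every } U_{F,G} \in \U_s.
\]
Nodes are ordered by restriction. The tree branches at most four ways, and we code it as a binary tree using two bits per level. Each level is non-empty: choose $x \notin \bigcup \U_s$, and take the elements of $P \cap [0,s)$ that are $\preceq x$ for $A$ and those that are $\succeq x$ for $B$.

A path gives $A \preceq B$ satisfying the displayed condition for all of $\U$. No $x$ with $A \preceq \{x\} \preceq B$ is then covered by $\U$. Under $\WKL$, some path is a set. In $\rca$, the leftmost path is $\Delta^0_2$-definable, because the extendible nodes at each level form a non-empty finite set. In both cases completeness provides such an $x$.
\end{proof}

\begin{Lemma}[$\rca$]\label{lem-fwlinear}
$\Lin(\cS_1,1)$ holds, and $\ADS$ implies $\Lin(\cF_1,2)$.
\end{Lemma}

\begin{proof}
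Let $\U$ be a cover of $L$ by intervals with no finite subcover.

If $\U$ is $\Sigma^0_1$, we follow the textbook proof. Let $C$ be the $\Sigma^0_1$ collection of those $x$ for which $(-\infty,x]$ is covered by a finite part of $\U$. Consider a point $c$ and an $(a,b) \in \U$ containing it. If $c \in C$, then $(-\infty,b)$ is finitely covered, so $b \neq \infty$ and $b \in C$. If $c \notin C$, then $a \neq -\infty$ and $a \notin C$. Thus $C$ is a gap, and $L$ is not $\cS_1$-complete.

Now suppose that $I \in \U$ is defined by $\exists w \forall t\,\theta(I,w,t)$ with $\theta$ bounded. Call a pair $j=\langle I,w \rangle$ \emph{valid} if $\forall t\,\theta(I,w,t)$, and \emph{valid at $s$} if $(\forall t<s)\,\theta(I,w,t)$. Let $\ell_s \leq s$ be greatest such that the intervals of the pairs $j<\ell_s$ that are valid at $s$ do not cover $L$. Let $x_s$ be the numerically least point that they miss.

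Fix a valid pair $j=\langle I,w\rangle$. By $\IS1$, for all large $s$ the pairs $\leq j$ that are valid at $s$ are exactly the valid ones. Their intervals do not cover $L$, so $\ell_s>j$ and $x_s \notin I$ for all large $s$. Hence the sequence $(x_s)$ has no accumulation point.

Order $\Nb$ by comparing the pairs $(x_s,s)$ lexicographically. By $\ADS$, there are $s_0<s_1<\cdots$ such that $(x_{s_i})$ is monotone, say non-decreasing. Let $C=\{x : \exists i\,(x \preceq x_{s_i})\}$. If $C$ has a greatest element, that element is an accumulation point. If it has none, then a least element of $L \setminus C$ would be an accumulation point. So $C$ is a $\Sigma^0_1$ gap. A non-increasing subsequence gives a $\Pi^0_1$ gap in the same way. Thus $L$ is not $\cF_1$-complete.
\end{proof}

We turn to the reversals, starting with $n=1$. The next lemma is a version of Shafer's Kleene--Brouwer argument~\cite{Shafer} that avoids $\IS1$.

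\begin{Lemma}[$\rcas$]\label{lem-leaves}
If $\WKL$ fails, then there is an infinite, discrete, $\cC_1$-complete linear order whose adjacency relation is a set. Consequently $\Lin(\cC_1,1)$ implies $\WKL$.
\end{Lemma}

\begin{proof}
Let $T$ be an infinite binary tree with no path. Let $K$ be the set of minimal strings outside $T$, ordered lexicographically. For $\sigma \in T \cup K$, let $l(\sigma)$ and $r(\sigma)$ be the members of $K$ that are initial segments of $\sigma000\cdots$ and $\sigma111\cdots$, respectively. They exist because $T$ has no path, and they are the least and greatest members of $K$ extending $\sigma$. In particular, $K$ is infinite and has endpoints.

Two members of $K$ are adjacent exactly when they are $r(\rho0)$ and $l(\rho1)$, where $\rho$ is their longest common initial segment. So adjacency is a set. Every member of $K$ but the greatest has the form $r(\rho0)$, and every member but the least has the form $l(\rho1)$. So $K$ is discrete.

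Suppose that a set $C$ is a gap of $K$. Call $\sigma \in T \cup K$ \emph{split} if $l(\sigma) \in C$ and $r(\sigma) \notin C$. The split strings form a set, they belong to $T$, and any two are comparable. The empty string is split. If $\sigma$ is split, then the adjacent points $r(\sigma0)$ and $l(\sigma1)$ lie on the same side of the gap, so $\sigma0$ or $\sigma1$ is split. By $\Delta^0_1$ induction there is a split string of each length. This gives a path through $T$, a contradiction.

Finally, the one-point intervals of $K$ form a $\Sigma^0_1$ cover with no finite subcover.
\end{proof}

\begin{Lemma}\label{lem-Fin}
Over the respective base theories, each of $\Fin(\cC_1)$ and $\Fin(\cS_1)$ implies $\ACA$, and $\Fin(\cF_1)$ implies $\ADS$.
\end{Lemma}

\begin{proof}
In a counterexample to $\ADS$, every non-empty subset has a greatest and a least element. Such an order is infinite, discrete, and $\cF_1$-complete. This proves the last assertion.

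For $\Fin(\cS_1)$, we use the order of true and false stages from~\cite{MS} (see also~\cite{FHMSV}). Suppose that $f$ is an injection whose range does not exist. Call $s$ \emph{true} if $f(s)<f(u)$ for all $u>s$, and \emph{false} otherwise. There are arbitrarily large true stages, by the $\Sigma^0_1$ least element principle. The true stages do not form a set, since this set would compute the range of $f$. Hence there are also arbitrarily large false stages.

For $s<t$, put $s \prec t$ if $f(s)<f(u)$ whenever $s<u \leq t$, and put $t \prec s$ otherwise. For $r<s<t$, we see that $r \prec s \prec t$ implies $r \prec t$, and that $s \prec r$ implies $t \prec r$. So there are no $3$-cycles, and $\prec$ is a linear order. A true stage lies below all later stages, and a false stage lies above all sufficiently late stages. Thus each true stage lies strictly below the top of a finite initial segment, and each false stage lies strictly above the bottom of a finite final segment. It follows that the order is discrete and that a gap must consist of exactly the true stages. These form a $\Pi^0_1$ collection that is not a set, so there is no $\Sigma^0_1$ gap. Hence $\Fin(\cS_1)$ fails.

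Since $\Fin(\cC_1)$ implies $\Fin(\cS_1)$, it remains to derive $\IS1$ from $\Fin(\cC_1)$ in $\rcas$. Given a bounded formula $\theta$ and $b>0$, order
\[
L=\{(x,0) : x<b\} \cup \{(x,t+1) : x<b \text{ and $t$ is least with } \theta(x,t)\}
\]
lexicographically. At most two points share a first coordinate, so $L$ is discrete. It has a least element. If $C$ is a non-empty downward closed set, then there is a greatest $x$ with $(x,0) \in C$, and so $C$ has a greatest element. Thus $L$ is $\cC_1$-complete, and therefore finite. A bound on $L$ bounds the least witnesses, so $\{x<b : \exists t\,\theta(x,t)\}$ is a set. This yields $\IS1$.
\end{proof}

To reach the higher levels, we must replace a $\Delta^0_2$ linear order by one that is a set. The familiar codings that substitute an infinite order such as $\eta+2+\eta$ for each point (see~\cite{Downey}) destroy completeness. We use a finite injury construction instead. Points created in error are absorbed by the neighbor of \emph{lower} priority, and this rule prevents new gaps from appearing.

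\begin{Lemma}\label{lem-quotient}
Let $\M \models \rca+\BS2$, and let $K \in \M_2$ be a linear order with distinct least and greatest elements. There are a linear order $L \in \M$ and non-decreasing maps $\pi \colon L \to K$ and $e \colon K \to L$ in $\M_2$, with $\pi \circ e$ the identity, such that the following hold.
\begin{enumerate}[(a)]
\item Between two points in the same fiber of $\pi$ there are only finitely many points.
\item If $\pi^{-1}(k)$ has no greatest element, then $k$ has an immediate successor whose fiber has a least element. The same holds with the orders reversed.
\item If $K$ is infinite and discrete, then $L$ is infinite and is not compact in $\M$.
\end{enumerate}
If the adjacency relation of $K$ is in $\M_2$, then we can also arrange that every fiber has a least and a greatest element.
\end{Lemma}

\begin{proof}
We work in $\M$. Rename points so that $0$ is least and $1$ is greatest in $K$. For an order $H$, let $H \rst d$ be its restriction to the numbers below $d$. By the limit lemma, there is a sequence of guesses converging to the domain and the order relation of $K$. We may assume that all guesses are correct on $\{0,1\}$. Let $K_s$ be the restriction of the $s$th guess to $[0,\ell)$, where $\ell \leq s+2$ is greatest such that this restriction is a linear order with least element $0$ and greatest element $1$. If adjacency is $\Delta^0_2$, we guess it as well, and we also require of $\ell$ that no point of the restriction lie between two of its points that are guessed to be adjacent. In either case, $\BS2$ gives
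\begin{equation}\label{eq-conv}
\text{for every $d$, we have $K_s \rst d=K \rst d$ for all large $s$.}
\end{equation}
Let $d_s \leq s+3$ be greatest with $K_s \rst d_s=K_{s+1} \rst d_s$. Then $d_s \geq 2$, and $d_s$ tends to infinity.

\smallskip
\emph{Construction.} We build finite linear orders $L_0 \subseteq L_1 \subseteq \cdots$, non-decreasing surjections $\pi_s \colon L_s \to K_s$, and points $e_s(k) \in \pi_s^{-1}(k)$. Call $\pi_s^{-1}(k)$ the \emph{block} of $k$, and call $e_s(k)$ its \emph{marker}. Start with $L_0=K_0=\{0,1\}$ and the identity maps. The passage from $s$ to $s+1$ has two steps.
\begin{enumerate}[(1)]
\item For each $k \in K_s$ with $k \geq d_s$, let $a \prec k \prec b$ be the nearest elements of $K_s \rst d_s$ on either side of $k$. Add the block of $k$ to the block of the numerically larger of $a$ and $b$, and \emph{retire} the marker of $k$. The resulting blocks are convex, and they are indexed by $K_s \rst d_s=K_{s+1} \rst d_s$.
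\item For each $k \in K_{s+1}$ with $k \geq d_s$, insert an unused number greater than $s+2$ between blocks, in the position prescribed by $K_{s+1}$. It is the marker of $k$ and the only point of its block.
\end{enumerate}
The order $L=\bigcup_s L_s$ is a set, since $y \in L$ if and only if $y \in L_y$.

For each $y$, the numbers $\pi_s(y)$ are non-increasing in $s$. By the $\Sigma^0_1$ least element principle, they have a limit $\pi(y)$. By~\eqref{eq-conv}, $\pi$ is a non-decreasing map into $K$. For $k \in K$, the marker $e_s(k)$ has a limit $e(k)$, because $d_s$ tends to infinity. Both maps are $\Delta^0_2$, and we have $\pi(e(k))=k$ and $e(k) \geq k$. Every point begins as a marker, so the points that are never retired are exactly the points $e(k)$.

\smallskip
\emph{Proof of (a).} Blocks are never divided, and nothing is inserted inside a block. Two points of the same fiber lie in one block at some stage, and no points appear between them afterward.

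\smallskip
\emph{Proof of (b).} From some stage on, the blocks of $k$ increase, and their union is $\pi^{-1}(k)$. Suppose that this fiber has no greatest element. Then at arbitrarily late stages $s$, the block of $k$ absorbs a block on its right. At such a stage, the right neighbor of $k$ in $K_s \rst d_s$ is numerically smaller than $k$. By~\eqref{eq-conv}, for large $s$ this neighbor is a fixed point $k'$, namely the right neighbor of $k$ in $K \rst (k+1)$. A point of $K$ between $k$ and $k'$ would lie between them in $K_s \rst d_s$ for all large $s$. So $k'$ is the immediate successor of $k$ in $K$, and $k'<k$.

By symmetry, if the fiber of a point has no least element, then that point has a numerically smaller immediate predecessor. This is false of $k'$, so $\pi^{-1}(k')$ has a least element. The other half of (b) is symmetric.

If adjacency is being guessed, then $K_s$ has no point between $k$ and $k'$ for large $s$, so these late absorptions cannot occur. Every fiber then has both endpoints.

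\smallskip
\emph{Proof of (c).} The range of $e$ is unbounded, so $L$ is infinite. Let $J$ consist of the retired points that are not endpoints of their fibers. A point fails to be an endpoint of its fiber exactly when, at some stage, its block has points on both sides of it. Its neighbors at that stage are its neighbors in $L$. Thus $J$ is the union of an enumerable family of one-point intervals.

Put $X_y=J \cup (L \cap \{y\})$ for $y \in \Nb$. These sets are uniformly enumerable and cover $L$. No finitely many of them cover $L$, because $J$ misses the range of $e$. To see that each $X_y$ is open, it suffices to find, for $y \in L$, a single interval $(a,b)$ with $y \in (a,b) \subseteq X_y$. We find a $b \succ y$ with $(y,b) \subseteq J$; the choice of $a$ is symmetric.

If $y$ is greatest in $L$ or has an immediate successor, this is trivial. Otherwise $y$ is greatest in its fiber by (a), and $\pi(y)$ has an immediate successor $k'$ because $K$ is discrete. The fiber of $k'$ has no least element, as $y$ has no immediate successor. Each point of $(y,e(k'))$ lies in this fiber, is not an endpoint of it, and is retired. So we may take $b=e(k')$.
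\end{proof}

\begin{Lemma}\label{lem-transfer}
Let $\Gamma$ be one of the letters $\cC$, $\cS$, $\cF$, let $n,m \geq 1$, and let $\M$ satisfy the base theory for $\Gamma_{n+1}$.
\begin{enumerate}[(i)]
\item If $\M \models \Lin(\Gamma_{n+1},m+1)$, then $\M_2 \models \Lin(\Gamma_n,m)$.
\item If $\M \models \Lin(\Gamma_{n+1},\mathrm{compact})$, then $\M_2 \models \Fin(\Gamma_n)$.
\item If $\M \models \Fin(\cC_2)$, then $\M_2 \models \WKL$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $K$ be a linear order that is $\Gamma_n$-complete in $\M_2$. It has endpoints, and we may assume that they are distinct. Take $L$, $\pi$, and $e$ from Lemma~\ref{lem-quotient}.

We first show that $L$ is $\Gamma_{n+1}$-complete in $\M$. Work in $\M_{n+1}$, which satisfies the base theory for $\Gamma_1$ and contains $\pi$ and $e$. There $K$ is $\Gamma_1$-complete, and we must show the same of $L$. Suppose that $L$ has a gap $C$ of a complexity excluded by Lemma~\ref{lem-gaps}. The intersection of $C$ with any finite set is a finite set, so by (a), $C$ divides no fiber. Thus $C=\pi^{-1}(D)$, where $D=e^{-1}(C)$ has the same complexity as $C$. If $D$ had a greatest element, then its fiber would have no greatest element, and $L \setminus C$ would have a least element by (b). Likewise, $K \setminus D$ has no least element. So $D$ is a gap of $K$, a contradiction.

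(i) Let $\U$ be a cover of $K$ by intervals that is $\Sigma^0_m$ in $\M_2$. Put $e(\pm\infty)=\pm\infty$. The intervals $(e(a),e(b))$ for $(a,b) \in \U$ form a family that is $\Sigma^0_{m+1}$ in $\M$. It covers $L$, since $a \prec \pi(y) \prec b$ implies $e(a) \prec y \prec e(b)$. Take a finite subcover, and apply $\pi$ to its endpoints in $\M_2$. The result is a finite part of $\U$, and it covers $K$ because $e$ is an order embedding.

(ii) This follows from (c).

(iii) Suppose that $\WKL$ fails in $\M_2$. Take $K$ from Lemma~\ref{lem-leaves}, applied in $\M_2$, and choose $L$ so that all fibers have endpoints. Then $L$ is infinite and discrete. It is $\cC_2$-complete by the first part of the proof.
\end{proof}

\begin{Theorem}\label{thm-main}
Let $n,m \geq 1$, and let $\Gamma$ be $\cC_n$, $\cS_n$, or $\cF_n$. The following hold over the base theory for $\Gamma$.
\begin{enumerate}[(i)]
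\item $\Lin(\Gamma,m)$ is provable, or is equivalent to the principle shown, according to the table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccc}
$\Gamma$ & $m<n$ & $m=n$ & $m=n+1$ & $m \geq n+2$\\ \hline
$\cC_n$ & provable & $\WKL[n]$ & $\ACA[n]$ & $\ACA[n]$\\
$\cS_n$ & provable & provable & $\ACA[n]$ & $\ACA[n]$\\
$\cF_n$ & provable & provable & $\ADS[n]$ & $(\ADS+\DOM)[n]$
\end{tabular}
\end{center}
\item If $\kappa$ is compactness with respect to honest open covers, sequential compactness, or compactness, then $\Lin(\Gamma,\kappa)$ is equivalent to $\Lin(\Gamma,1)$, $\Lin(\Gamma,2)$, or $\Lin(\Gamma,3)$, respectively.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Forward directions of (i).} If $m<n$, then a $\Gamma$-complete order is $\cC_{m+1}$-complete, and we apply the second part of Lemma~\ref{lem-fwposet} in $\M_m$. For $m=n$, apply the first parts of Lemmas~\ref{lem-fwposet} and~\ref{lem-fwlinear} in $\M_n$. The principle $\ACA[n]$ implies $\WKL[n]$ and makes every $\Sigma^0_m$ family $\Sigma^0_n$. So it implies $\Lin(\cC_n,m)$, and hence $\Lin(\cS_n,m)$, for every $m$.

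Lemma~\ref{lem-fwlinear} in $\M_n$ shows that $\ADS[n]$ implies $\Lin(\cF_n,n+1)$. Also, $\ADS[n]$ implies $\BS{n+1}$, so $(\ADS+\DOM)[n]$ implies $\ACA[n+1]$ by Lemma~\ref{lem-DOM}. Every $\Sigma^0_m$ family is then $\Sigma^0_{n+1}$, which gives the last entry.

\smallskip
\emph{Reversals of (i).} Applying Lemma~\ref{lem-transfer}(i) $n-1$ times reduces us to the case $n=1$. The entry $\WKL$ is Lemma~\ref{lem-leaves}. For $m \geq 2$, $\Lin(\Gamma,m)$ implies $\Fin(\Gamma)$ by Lemma~\ref{lem-compare}(iv). Lemma~\ref{lem-Fin} then gives $\ACA$ in the first two rows and $\ADS$ in the third.

Now assume $\Lin(\cF_1,m)$ with $m \geq 3$. We have $\ADS$, and therefore $\BS2$. We also have $\Lin(\cC_2,m)$, because $\cC_2$-complete orders are $\cF_1$-complete. The first row of the table gives $\ACA[2]$, and Lemma~\ref{lem-DOM} gives $\DOM$.

\smallskip
\emph{Proof of (ii).} The case of honest covers is Lemma~\ref{lem-compare}(i). Since $\Lin(\Gamma,m)$ implies $\BS m$, parts (ii) and (iii) of that lemma show that $\Lin(\Gamma,2)$ implies the sequential statement and that $\Lin(\Gamma,3)$ implies $\Lin(\Gamma,\mathrm{compact})$. For the converses, it suffices to derive the corresponding entries of the table.

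The sequential statement implies $\Fin(\Gamma)$. This gives the entry for $m=2$, by Lemma~\ref{lem-Fin} if $n=1$ and by Lemma~\ref{lem-transfer}(iii) if $\Gamma=\cC_2$. All other entries for $m=2$ are provable.

Finally, assume $\Lin(\Gamma,\mathrm{compact})$.
\begin{itemize}
\item If $\Gamma=\cC_3$, then $\M_2 \models \Fin(\cC_2)$ by Lemma~\ref{lem-transfer}(ii). Lemma~\ref{lem-transfer}(iii), applied to $\M_2$, gives $\WKL[3]$.
\item If $n=2$, use Lemma~\ref{lem-transfer}(ii) and then Lemma~\ref{lem-Fin} in $\M_2$. This gives $\ACA[2]$ for $\cC_2$ and $\cS_2$, and it gives $\ADS[2]$ for $\cF_2$.
\item If $n=1$, then $\Fin(\Gamma)$ holds. This gives $\ACA$ for $\cC_1$ and $\cS_1$. For $\cF_1$ it gives $\ADS$, and hence $\BS2$. We then also have $\Lin(\cC_2,\mathrm{compact})$, so $\ACA[2]$ holds by the previous case, and $\DOM$ follows.
\end{itemize}
All other entries for $m=3$ are provable.
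\end{proof}

\section{The strength of compactness for lattices}

For partial orders, the three rows of the table merge into the first. To prove this, we turn a linear order with the weakest form of completeness into a lattice with the strongest.

\begin{Lemma}[$\rca$]\label{lem-lattice}
For every $\cC_1$-complete linear order $L$ there is an $\cF_1$-complete partial order $\Lambda$, computable from $L$, with the following property. If $\Lambda$ is compact in one of the senses of Definition~\ref{def-compact}, then so is $L$. For $\Sigma^0_m$-compactness we assume $\BS m$.
\end{Lemma}

\begin{proof}
We may assume that $0$ is least and $1$ is greatest in $L$. A \emph{cell} is a closed interval $[a,b]$, with $a \preceq b$, such that $x>\max(a,b)$ whenever $a \prec x \prec b$. Cells are coded by their endpoints, and they form a set. All singletons are cells, and so is $L=[0,1]$.

Two cells with at least two common points are nested. Otherwise their endpoints would satisfy $a \prec a' \prec b \prec b'$, giving both $a'>b$ and $b>a'$. Moreover, if a cell contains points $u \prec v$, then its endpoints are numerically at most $\max(u,v)$. Thus
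\begin{equation}\label{eq-cells}
\text{the cells containing two given distinct points form a finite chain under inclusion.}
\end{equation}

Let $\Lambda$ have elements $I^-$ and $I^+$ for each cell $I$, where $\{x\}^-$ and $\{x\}^+$ are both identified with $x$. Its order relation consists of the pairs
\[
I^- \sqsubseteq J^- \text{ for } I \supseteq J, \qquad
I^- \sqsubseteq J^+ \text{ for } I \cap J \neq \emptyset, \qquad
I^+ \sqsubseteq J^+ \text{ for } I \subseteq J.
\]
These clauses agree on singletons and define a partial order, with least element $L^-$ and greatest element $L^+$. Exchanging the signs reverses the order.

\smallskip
\emph{Completeness.} By this symmetry, it suffices to find a supremum for each non-empty set $S \subseteq \Lambda$.

Suppose first that $S$ contains some $I^+$ where $I$ is not a singleton, or that it contains $I^-$ and $J^-$ where $I$ lies strictly to the left of $J$. In the first case, let $u \prec v$ be the endpoints of $I$. In the second, let $u$ be the right endpoint of $I$ and $v$ the left endpoint of $J$. Every upper bound of $S$ has the form $H^+$ with $u,v \in H$. By~\eqref{eq-cells} and bounded $\Pi^0_1$ comprehension, the upper bounds form a non-empty finite chain. So there is a least one.

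Otherwise $S=\{I^- : I \in \mathcal I\}$ for a set $\mathcal I$ of pairwise intersecting cells. Any set of pairwise intersecting cells has a common point, by Lemma~\ref{lem-gaps}(i) applied to the left and right endpoints. Let $H=\bigcap \mathcal I$. If $\mathcal I$ is infinite, then $H$ is a singleton by~\eqref{eq-cells}. If $\mathcal I$ is finite, then $H$ is the intersection of two members of $\mathcal I$, so it is a singleton or one of those members. In each case $H$ is a cell, and $H^-$ is an upper bound of $S$. If $J^-$ is an upper bound, then $J \subseteq H$. If $J^+$ is an upper bound, then the cells of $\mathcal I \cup \{J\}$ intersect pairwise, so $J$ meets $H$. Hence $H^-$ is the supremum.

\smallskip
\emph{Compactness.} This part of the proof does not use completeness. For $X \subseteq L$, put
\[
\widehat X=\{I^-,I^+ : I \cap X \neq \emptyset\}.
\]
This operation preserves unions, sends $L$ to $\Lambda$, and satisfies $\widehat X \cap L=X$. Given a non-empty open interval $V=(c,d)$, we compute two basic open subsets of $\Lambda$ whose union is $\widehat V$.

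Let $N \geq 1$ be a numerical bound for those of $c,d$ that belong to $L$. Let $\mathcal J$ be the finite set of cells with endpoints $\leq N$ that are contained in $(-\infty,c]$ or in $[d,\infty)$. We claim that each cell $I=[u,v]$ disjoint from $V$ is contained in a member of $\mathcal J$. By convexity, $I$ lies in one of the two rays. If $I \notin \mathcal J$, then no number $\leq N$ lies strictly between $u$ and $v$. Let $a \preceq u$ and $b \succeq v$ be the nearest points of $L$ that are numerically at most $N$. Then $[a,b]$ is a cell in the same ray, so it belongs to $\mathcal J$. This proves the claim.

Consider the basic open set
\[
V^-=\{z \in \Lambda : (\forall J \in \mathcal J)(J^- \not\sqsubseteq z)\}.
\]
By the claim, it contains $I^-$ exactly when $I$ meets $V$, and it contains $I^+$ exactly when $I \subseteq V$. Define $V^+$ dually. Then $\widehat V=V^- \cup V^+$.

Empty intervals can be discarded from a $\Sigma^0_m$ family, since non-emptiness is $\Sigma^0_1$. It follows that $\widehat X$ is open whenever $X$ is. Thus an open cover $(X_j)$ of $L$ gives an open cover $(\widehat X_j)$ of $\Lambda$, and a finite subcover of the latter gives one of the former. Likewise, a $\Sigma^0_m$ cover of $L$ by non-empty intervals $V$ gives the $\Sigma^0_m$ cover of $\Lambda$ by the sets $V^-$ and $V^+$. From a finite subcover, $\BS m$ lets us choose finitely many corresponding $V$, and these cover $L$. The case $m=1$ handles honest covers. Finally, if $I^-$ or $I^+$ is an accumulation point in $\Lambda$ of a sequence from $L$, then every point of $I$ is an accumulation point of that sequence in $L$.
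\end{proof}

\begin{Theorem}\label{thm-lattice}
Let $\Gamma$ be $\cC_n$, $\cS_n$, or $\cF_n$, and let $\kappa$ be any of the notions of compactness in Definition~\ref{def-compact}. Over the base theory for $\Gamma$, the statement $\Pos(\Gamma,\kappa)$ is equivalent to $\Lin(\cC_n,\kappa)$.
\end{Theorem}

\begin{proof}
The forward directions for the row $\cC_n$ of Theorem~\ref{thm-main}(i) rest on Lemma~\ref{lem-fwposet}, so they hold for partial orders. So do parts (i)--(iii) of Lemma~\ref{lem-compare}. By Theorem~\ref{thm-main}, $\Lin(\cC_n,\kappa)$ therefore implies $\Pos(\cC_n,\kappa)$, which implies $\Pos(\Gamma,\kappa)$.

The converse is immediate for $\Gamma=\cC_n$. In the other cases $\M_n \models \rca$. Let $L \in \M$ be a $\cC_n$-complete linear order, and form $\Lambda \in \M$ as in Lemma~\ref{lem-lattice}. The completeness argument, carried out in $\M_n$, shows that $\Lambda$ is $\cF_n$-complete. Hence $\Lambda$ is compact in the sense $\kappa$. The compactness argument, carried out in $\M$, shows that $L$ is too. When $\BS m$ is needed, it follows from $\Pos(\Gamma,m)$.
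\end{proof}

\section{Implications among the compactness theorems}

Say that $\WKL[n]$, $\ADS[n]$, $(\ADS+\DOM)[n]$, and $\ACA[n]$ have \emph{level} $n$. We separate these principles by $\omega$-models, which we identify with Turing ideals. For an ideal $\M$, the ideal $\M_2$ is generated by the jumps of the members of $\M$.

Call a total function $f$ \emph{$Z$-DNC} if there is no $k$ with $\Phi_k^Z(k){\downarrow}=f(k)$. Every model of $\WKL$ containing $Z$ contains such a function. By a theorem of Tennenbaum and Denisov, there is a $Z$-computable linear order of type $\omega+\omega^*$ with no $Z$-computable ascending or descending sequence (see~\cite{HS}). So a principal ideal satisfies none of our principles, at any level.

The first lemma adapts to arbitrary gaps the two-sided forcing that Hirschfeldt and Shore~\cite{HS} use for orders of type $\omega+\omega^*$.

\begin{Lemma}\label{lem-noDNC}
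Every set $Z$ belongs to a countable ideal that satisfies $\ADS+\DOM$ and contains no $Z$-DNC function.
\end{Lemma}

\begin{proof}
Suppose that $X \geT Z$ computes no $Z$-DNC function. Let $C$ be any gap of an $X$-computable linear order $L$. We find a set $G$ such that $X \oplus G$ enumerates one side of the gap and still computes no $Z$-DNC function. We may assume that both sides are non-empty.

Force with pairs $(\sigma,\tau)$, where $\sigma$ is a finite sequence from $C$ and $\tau$ is a finite sequence from $L \setminus C$. A sufficiently generic pair $(g,h)$ enumerates the two sides. It suffices to show, for all $i$ and $j$, that it is dense to force that $\Phi_i^{X \oplus g}$ and $\Phi_j^{X \oplus h}$ are not both $Z$-DNC. Then one of $g$ and $h$ serves as $G$.

Fix $(\sigma,\tau)$, and assume that no extension forces either functional to be partial. Take computable functions $p$ and $q$ such that, whenever $\Phi_k^Z(k)=\langle u,v \rangle$, we have $\Phi_{p(k)}^Z(p(k))=u$ and $\Phi_{q(k)}^Z(q(k))=v$. Given $k$, search for sequences $\sigma' \supseteq \sigma$ and $\tau' \supseteq \tau$ from $L$ such that every entry of $\sigma'$ is below every entry of $\tau'$ and
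\[
\Phi_i^{X \oplus \sigma'}(p(k)){\downarrow}=u, \qquad \Phi_j^{X \oplus \tau'}(q(k)){\downarrow}=v
\]
for some $u$ and $v$. Output $\langle u,v \rangle$. By our assumption, this defines a total $X$-computable function. So it agrees with $\Phi_k^Z(k)$ at some $k$. For this $k$, either $\sigma'$ lies in $C$ or $\tau'$ lies in $L \setminus C$. Accordingly, $(\sigma',\tau)$ or $(\sigma,\tau')$ is the required extension.

Start from $Z$ and iterate, treating one gap of each linear order that appears and has a gap. In the resulting ideal, an $\cF_1$-complete linear order has no gaps at all, by Lemma~\ref{lem-gaps}. It is therefore compact in the ordinary sense. So the ideal satisfies $\Lin(\cF_1,3)$, and Theorem~\ref{thm-main} gives $\ADS+\DOM$.
\end{proof}

The second lemma is Friedberg's jump inversion~\cite{Friedberg} with additional requirements.

\begin{Lemma}\label{lem-invert}
Let $\N$ be a countable ideal containing $Z'$. There is a countable ideal $\M$ containing $Z$ such that $\M_2=\N$ and both $\WKL$ and $\ADS$ fail in $\M$.
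\end{Lemma}

\begin{proof}
Let $U_1$ and $U_2$ be the two parts of a Tennenbaum--Denisov order relative to $Z$. Consider the $Z'$-computable relations
\[
R_0=\{(k,v) : \neg(\Phi_k^Z(k){\downarrow}=v)\}, \qquad R_r=\{(k,v) : v \geq k \wedge v \in U_r\} \quad (r=1,2).
\]
Call $X \geT Z$ \emph{good} if it computes no total function whose graph lies in one of the $R_r$. Then $Z$ is good, and an ideal generated by a chain of good sets satisfies neither $\WKL$ nor $\ADS$.

Let $X$ be good, and let $Y \geT X'$. We build $G$ by finite extensions. At step $i$, first use $X'$ to decide whether $i \in (X \oplus G)'$, extending to force convergence if possible. Next, for each $r \leq 2$, use $X'$ to find a $k$ such that either no extension makes $\Phi_i^{X \oplus G}(k)$ converge, or some extension makes it converge to a $v$ with $(k,v) \notin R_r$. In the second case, pass to that extension. There is such a $k$, for otherwise searching for convergent extensions would contradict the goodness of $X$. Finally, append the bit $Y(i)$.

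The set $X \oplus G$ is good. The construction is computable from $Y$, and it can be recovered from $X' \oplus G$. Hence $(X \oplus G)' \eqT Y$. Now start from $X=Z$ and iterate along a cofinal chain $Z' \leT Y_1 \leT Y_2 \leT \cdots$ in $\N$.
\end{proof}

\begin{Theorem}\label{thm-implications}
Over $\rca$ with arithmetical induction, the following implications hold for all $n \geq 1$:
\begin{gather*}
\ACA[n] \to (\ADS+\DOM)[n] \to \ADS[n] \to \WKL[n+1],\\
\ACA[n] \to \WKL[n], \qquad (\ADS+\DOM)[n] \to \ACA[n+1].
\end{gather*}
Any implication between two of these principles that is not a composition of the displayed ones fails in an $\omega$-model.
\end{Theorem}

\begin{proof}
The displayed implications follow from Theorem~\ref{thm-main}(i), since $\Lin(\Gamma,m)$ becomes weaker when $\Gamma$ is strengthened or $m$ is decreased.

Fix $n$, and let $Z=\emptyset^{(n-1)}$. Given a countable ideal $\N$ containing $Z$, we apply Lemma~\ref{lem-invert} $n-1$ times. This yields an ideal $\M$ with $\M_n=\N$ in which every principle of level below $n$ fails. It remains to choose $\N$.

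If $\N$ consists of the arithmetical sets, then $\M$ satisfies all principles of level $n$. So none of them implies a principle of lower level.

If $\N$ is given by Lemma~\ref{lem-noDNC}, then $\M$ satisfies $(\ADS+\DOM)[n]$ and $\ADS[n]$, but neither $\WKL[n]$ nor $\ACA[n]$.

By the low basis theorem~\cite{JS}, we may take $\N$ to be a model of $\WKL$ with $\N_2$ generated by $Z'$. Then $\M$ satisfies $\WKL[n]$ and no principle of higher level. By the displayed implications, it satisfies no other principle of level $n$.

Finally, let $\mathcal W$ be a countable ideal that contains $Z'$ and satisfies $\WKL$. Cholak, Jockusch, and Slaman~\cite{CJS} showed that if $Q$ has PA degree relative to $X'$, then every $X$-computable instance of $\RT$ has a solution $H$ with $(X \oplus H)' \leT Q$. Iterating this gives a countable ideal $\N$ containing $Z$ such that $\N \models \RT$ and $\N_2 \subseteq \mathcal W$. Thus $\M \models \ADS[n]$. We make two choices of $\mathcal W$.
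\begin{itemize}
\item If $\mathcal W_2$ is generated by $Z''$, then so is $\N_3$. All principles of level at least $n+2$ then fail in $\M$.
\item Using the hyperimmune-free basis theorem as in the proof that $\WKL_0$ does not imply $\ADS$ \cite{HS}, we may choose $\mathcal W$ to contain no ascending or descending sequence for a Tennenbaum--Denisov order relative to $Z'$. Then $\ADS[n+1]$ fails in $\M$. Hence so do $(\ADS+\DOM)[n+1]$, $\ACA[n+1]$, and $(\ADS+\DOM)[n]$.
\end{itemize}
This excludes all remaining implications.
\end{proof}

\begin{Corollary}
Over $\rca$, the statement ``every countable linear order in which every subset has a supremum and an infimum is compact'' is equivalent to $\ADS+\DOM$. Its first-order consequences are exactly those of Peano arithmetic. It is incomparable with $\WKL_0$, and it does not follow from $\RT$.
\end{Corollary}

\begin{proof}
The equivalence is the case $\Gamma=\cF_1$ of Theorem~\ref{thm-main}. The statement implies $\BS2$ and $\ACA[2]$, and hence arithmetical induction. It follows from $\ACA_0$, which is conservative over Peano arithmetic~\cite{Simpson}. Incomparability with $\WKL_0$ is part of Theorem~\ref{thm-implications}. For $n=1$, the last models in the proof of that theorem satisfy $\RT$ but not $\ADS+\DOM$.
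\end{proof}

\end{document}
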